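\documentclass[aps,pra,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ha}{\hat a}
\newcommand{\hb}{\hat b}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\hc}{\mathrm{H.c.}}

\begin{document}

\title{Counting microwave photons in circuit QED without a Purcell limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a transmon is measured by counting the photons that leave its readout cavity, Purcell decay keeps the counting distributions of the two qubit states from separating. We show that this limit can be removed without suppressing the decay. A local oscillator and a two-photon pump on the transmon make the ground state exactly dark at any coupling and drive strength, so that a Purcell photon becomes a valid signal. For an ideal counter, we prove that the overlap of the distributions then decays exponentially with no floor. At weak coupling, the guaranteed rate approaches the smaller of the cavity linewidth and the relaxation-free dispersive counting rate. For a device in which earlier protocols needed of order a microsecond to reach an overlap of $10^{-2}$, we obtain a nonperturbative bound of $3\times10^{-5}$ at 150 ns. Without the pump, the error is of fourth order in the ratio of coupling to detuning, up to logarithms, whereas the usual Purcell error is of second order.
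\end{abstract}

\maketitle

\section{Introduction}

Quantum error correction requires qubit measurements that are both fast and accurate. Superconducting qubits are usually measured through a detuned cavity~\cite{Blais2004,Walter2017,Spring2026}, whose output is either amplified or sent to a photon counter~\cite{Govia2014,Opremcak2021}. The coupling that produces the signal also lets the qubit decay through the cavity. This Purcell decay has the rate $\Gamma_P\approx\lambda^2\kappa$, where $\kappa$ is the cavity linewidth and $\lambda$ is the ratio of coupling to detuning. A measurement of duration $t$ then has an error of order $\Gamma_Pt$~\cite{Sete2015}.

Nesterov, Pechenezhskiy, and Vavilov~\cite{Nesterov2020} studied this problem through the full counting statistics of a transmon and its cavity. They found that Purcell decay dominates the overlap between the photon distributions of the two qubit states, and that the overlap has a nonzero minimum as a function of time. In their simulations, an overlap below $1\%$ required a very narrow cavity and a time an order of magnitude longer than $t_\pi=\pi/\chi=75$ ns, where $2\chi$ is the dispersive splitting. The established remedies weaken the decay, either with a filter~\cite{Reed2010,Sete2015} or with a different coupling~\cite{Chapple2025,Chien2026}. A recent nondispersive protocol~\cite{delSer2026} switches the coupling suddenly and has an error inversely proportional to the photon number in a lossless two-level model.

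In this paper, we keep the decay and prevent it from causing errors. We arrange the drives so that the ground state sends no photons at all to the counter. A single count then identifies the excited state, whether it comes from the probe or from the decay of the qubit. The difficulty is that the transmon makes the driven ground state nonlinear. Its output is not coherent, and no local oscillator can cancel it. We show that one two-photon pump solves this problem exactly.

Several ingredients of this protocol are known. Canceling one of two signals before photodetection is Kennedy's receiver~\cite{Kennedy1973}. A dark ground state has been proposed for shelving readout~\cite{Englert2010} and produced by two-channel driving in the dispersive regime~\cite{Ikonen2019}. Counting relative to a shifted cavity field was analyzed in Ref.~\cite{Porrati2021}, and Purcell photons were included in the click probability in Ref.~\cite{Sokolov2020}. Cloaking~\cite{Lledo2023} gives an exactly coherent cavity field, but one that is independent of the qubit state. A two-photon-driven Kerr oscillator has coherent eigenstates~\cite{Cochrane1999,Puri2017}, and Ref.~\cite{Puri2017} used such a drive to compensate qubit-induced Kerr distortion approximately. Our contributions are the exactly dark readout of the coupled lossy system and the bounds on its error.

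We obtain three results for the model of Ref.~\cite{Nesterov2020}, with an untruncated transmon. First, the overlap with the pump equals the no-count probability of the excited state, and at weak coupling it decays exponentially for all times. Second, for the frequencies and coupling of Ref.~\cite{Nesterov2020}, it is at most $15e^{-3\kappa(t-t_r)/8}$ for every $\kappa\le6\chi$, where $t_r$ is the ramp time. Third, the local oscillator alone, with no pump, gives an error of order $\lambda^4\ln^2\lambda$.

The paper is arranged as follows. Section~\ref{sec-concepts} defines the model and constructs the dark state. Section~\ref{sec-weak} treats weak coupling, with and without the pump. Section~\ref{sec-real} derives the nonperturbative bound, and Sec.~\ref{sec-concl} discusses the scope of the results.

\section{Concepts and definitions}\label{sec-concepts}

We define the model and the overlap in Sec.~\ref{sec-stat} and find all exactly dark protocols in Sec.~\ref{sec-dark}. In Sec.~\ref{sec-empty}, we derive an inequality that is used in both later sections.

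\subsection{Photon statistics}\label{sec-stat}

We set $\hbar=1$ and work in the frame rotating at the drive frequency $\omega_d$. In the rotating-wave approximation, the cavity $\ha$ and the Duffing transmon $\hb$~\cite{Koch2007} are described by
\begin{multline}\label{H}
\hat H=\delta\,\ha^\dagger\ha-\Omega\,\hb^\dagger\hb-\frac\eta2\hb^{\dagger2}\hb^2\\
+\Big[g\,\ha^\dagger\hb+\varepsilon(t)\ha^\dagger+\frac{\zeta(t)}2\hb^{\dagger2}+\hc\Big].
\end{multline}
Here $\delta=\omega_c-\omega_d$ and $\Omega=\omega_d-\omega_q$, and we take $\Omega,\eta,g>0$. The only decay channel is cavity leakage at the rate $\kappa$. At $\zeta=0$, this is the model of Ref.~\cite{Nesterov2020}. The term with $\zeta$ describes a modulation of the Josephson energy at $2\omega_d$.

A local oscillator is added to the outgoing field, so that the counted jump operator is $\sqrt\kappa\,[\ha-\alpha(t)]$. As in Ref.~\cite{Nesterov2020}, the counter is ideal and registers photons of all frequencies. Let $P^0_n$ and $P^1_n$ be the probabilities of $n$ counts in $(0,t)$ for the two initial qubit states. The ground state is the joint vacuum, and the dressed excited state is orthogonal to it. The overlap is $1-D$, where
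\begin{equation}
D=\max_n\Big|\sum_{n'<n}\big(P^0_{n'}-P^1_{n'}\big)\Big|
\end{equation}
is the Kolmogorov-Smirnov distance. Choosing $n=1$ gives
\begin{equation}\label{onecount}
1-D\le(1-P_0^0)+P_0^1 .
\end{equation}
In the quantum-jump formalism~\cite{Zoller1987}, a no-count probability equals $\|\psi(t)\|^2$, where $i\dot\psi=K\psi$ and
\begin{equation}
K=\hat H+\frac{i\kappa}2(\alpha^*\ha-\alpha\ha^\dagger)-\frac{i\kappa}2(\ha-\alpha)^\dagger(\ha-\alpha).
\end{equation}
The second term keeps the master equation unchanged when the jump operator is shifted. The norm obeys
\begin{equation}
\frac{d}{dt}\|\psi\|^2=-\kappa\|(\ha-\alpha)\psi\|^2 .
\end{equation}

\subsection{Dark pointer state}\label{sec-dark}

Operators without hats will denote the displaced modes $a=\ha-\alpha(t)$ and $b=\hb-\beta(t)$. Their common vacuum is $|v\rangle=|\alpha\rangle|\beta\rangle$. In the frame that follows both amplitudes, up to a real constant,
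\begin{multline}\label{Kfull}
K=(\delta-i\kappa/2)a^\dagger a+g(a^\dagger b+ab^\dagger)-\Omega b^\dagger b\\
-\frac\eta2\,b^\dagger(b^\dagger+2\beta^*)(b+2\beta)b\\
+\Big[F_aa^\dagger+F_bb^\dagger+\frac{\zeta-\eta\beta^2}2b^{\dagger2}+\hc\Big],
\end{multline}
where
\begin{align}
F_a&=(\delta-i\kappa/2)\alpha+g\beta+\varepsilon-i\dot\alpha,\\
F_b&=g\alpha-\Omega\beta-i\dot\beta+(\zeta-\eta\beta^2)\beta^* .
\end{align}
Only the last line of Eq.~(\ref{Kfull}) acts on $|v\rangle$. It vanishes if we choose any smooth $\beta(t)$ and set
\begin{equation}\label{drives}
\begin{gathered}
\zeta=\eta\beta^2,\qquad \alpha=(\Omega\beta+i\dot\beta)/g,\\
\varepsilon=i\dot\alpha-(\delta-i\kappa/2)\alpha-g\beta .
\end{gathered}
\end{equation}
We take $\beta(t)$ real. It rises monotonically from $\beta(0)=\dot\beta(0)=0$ during a time $t_r$ and is constant afterwards.

With these drives, $K|v\rangle=K^\dagger|v\rangle=0$ at all times. The ground state follows $|v\rangle$ and never produces a count, so $P^0_n=\delta_{n0}$ and
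\begin{equation}\label{exact}
1-D=P_0^1(t)=\|\psi(t)\|^2 .
\end{equation}
Here $\psi$ starts in the excited state and stays in the range of $\cP=1-|v\rangle\langle v|$. The overlap therefore never increases with time. No adiabatic or dispersive approximation has been made.

The drives (\ref{drives}) are the only dark ones. If no count can occur, then $a\psi=0$ at all times, so $\psi=|\alpha\rangle|\phi(t)\rangle$. The part of the equation of motion with one displaced photon then forces $|\phi\rangle$ to be an eigenvector of $\hb$. Calling its eigenvalue $\beta$, we have $\psi\propto|v\rangle$, and the last line of Eq.~(\ref{Kfull}) must vanish. In particular, darkness at $\zeta=0$ requires $\varepsilon=0$.

For these drives, a binary detector is also nearly optimal. The ground state leaves the line in a pure coherent state, whose fidelity with the excited-state output is $P_0^1$. By the Fuchs--van de Graaf inequality~\cite{Fuchs1999}, the two error probabilities of any measurement on the line sum to at least $1-\sqrt{1-P_0^1}\ge P_0^1/2$.

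\subsection{Reduction to an empty cavity}\label{sec-empty}

Let $\tilde K$ be a constant generator that commutes with $\cP$ and has the anti-Hermitian part $-i\kappa a^\dagger a/2$. Let $\Pi_c$ project on the states annihilated by $a$, and define
\begin{equation}
m(s)=\|\Pi_ce^{-i\tilde Ks}\Pi_c\cP\| .
\end{equation}
Suppose that $m(s)\le C_0e^{-\Gamma s/2}+\mu$ for $s\le t$, with $C_0\ge1$ and $0<\Gamma<\kappa$. We claim that
\begin{equation}\label{reduction}
\|e^{-i\tilde Kt}\cP\|\le C_0\rho^2e^{-\Gamma t/2}+\mu,\qquad\rho=\frac{\kappa}{\kappa-\Gamma}.
\end{equation}
Since $a^\dagger a+\Pi_c\ge1$, the propagator of $\tilde K-i\kappa\Pi_c/2$ has norm at most $e^{-\kappa t/2}$. Expanding around it once on each side with Duhamel's formula gives
\begin{multline}
\|e^{-i\tilde Kt}\cP\|\le(1+\kappa t/2)e^{-\kappa t/2}\\
+\frac{\kappa^2}4\int_0^ts\,e^{-\kappa s/2}m(t-s)\,ds .
\end{multline}
With $\gamma=(\kappa-\Gamma)/2$, the second term is at most $C_0\rho^2e^{-\Gamma t/2}[1-(1+\gamma t)e^{-\gamma t}]+\mu$. The first is at most $C_0\rho^2e^{-\Gamma t/2}(1+\gamma t)e^{-\gamma t}$. Their sum is Eq.~(\ref{reduction}).

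\section{Weak coupling}\label{sec-weak}

In this section, $\lambda=g/\Omega$ is small, but the time is arbitrary and may exceed $1/\Gamma_P$. We state the bound in Sec.~\ref{sec-weak-model}. We prove it for the exact pump in Sec.~\ref{sec-pump} and for an imperfect or absent pump in Sec.~\ref{sec-nopump}.

\subsection{Model and main bound}\label{sec-weak-model}

We fix $\Omega$, $\eta$, the final amplitude $\alpha>0$, and the ratios $\kappa/\lambda^2$ and $\delta/\lambda^2$. The photon number $\alpha^2$ and the ratio $\kappa/\chi$ then stay fixed, while $\beta=\lambda\alpha$. We keep $\alpha(t)$ and $\varepsilon(t)$ as in Eq.~(\ref{drives}) and allow
\begin{equation}
\zeta=(1-\xi)\eta\beta^2,\qquad|\xi|\le1 .
\end{equation}
Thus $\xi=0$ is the exact pump, and $\xi=1$ is no pump.

For transmon level $k$, define $J_k=\Omega+k\eta$ and
\begin{equation}
\begin{gathered}
\sigma_k=\frac{k+1}{J_k}-\frac k{J_{k-1}},\qquad\sigma_0=\frac1\Omega,\\
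\nu_k=\delta+g^2\sigma_k,\qquad x_k=g^2(\sigma_0-\sigma_k).
\end{gathered}
\end{equation}
Here $\nu_k$ is the dressed cavity detuning, and $x_1=2\chi$. In the dispersive model without relaxation, level $k$ produces counts at the rate
\begin{equation}
\Gamma_k=\frac{\kappa\,\alpha^2x_k^2}{\nu_k^2+\kappa^2/4}.
\end{equation}
We set $\Gamma_*=\min(\kappa,\inf_{k\ge1}\Gamma_k)$. This rate is positive because $\sigma_k=(\Omega-\eta)/(J_kJ_{k-1})$ stays bounded away from $\sigma_0$ for $k\ge1$. For example, if $\Omega\ge\eta$ and the drive is at the ground-state resonance, $\nu_0=0$, then
\begin{equation}
\Gamma_*=\kappa\min\Big(1,\frac{16\chi^2\alpha^2}{16\chi^2+\kappa^2}\Big).
\end{equation}

Our bound is the following. Let $\Gamma$ be any fixed fraction of $\Gamma_*$ smaller than one. There are constants $C$ and $\lambda_0>0$ such that
\begin{equation}\label{main}
1-D\le Ce^{-\Gamma(t-t_r)}+C\xi^2\lambda^4(1+\kappa t)^2
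\end{equation}
for all $\lambda<\lambda_0$, all $|\xi|\le1$, all ramps, and all $t\ge t_r$. The constants below are likewise independent of $\lambda$, $\xi$, and the ramp.

At $\xi=0$, the overlap has no floor and decays at a rate larger than $\Gamma_P$ by a factor of order $\lambda^{-2}$. At $\xi=1$, we take $t_r\le1/\kappa$ and $t=t_r+(4/\Gamma)\ln(1/\lambda)$, which gives
\begin{equation}\label{nopump}
1-D=O(\lambda^4\ln^2\lambda).
\end{equation}
This result needs only the cavity drive and the local oscillator. The usual Purcell error over the same time is of order $\lambda^2\ln(1/\lambda)$.

\subsection{Counting with the pump}\label{sec-pump}

For general $\xi$, Eq.~(\ref{Kfull}) gives
\begin{equation}
|r\rangle\equiv K|v\rangle=K^\dagger|v\rangle=-\xi\eta\beta^2\big(\tfrac12b^{\dagger2}+\beta b^\dagger\big)|v\rangle .
\end{equation}
After the ramp, we define
\begin{equation}
\tilde K=\cP K\cP=K-|r\rangle\langle v|-|v\rangle\langle r|,
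\end{equation}
which equals $K$ at $\xi=0$. We compare it with the dispersive generator
\begin{equation}\label{Kd}
K_d=\sum_k|k\rangle\langle k|\big[(\nu_k-i\kappa/2)a^\dagger a-x_k\alpha(a+a^\dagger)+E_k\big].
\end{equation}
Here $|k\rangle$ are the number states of $\hb$, and the $E_k$ are real. Appendix~\ref{app-sw} shows that, for every normalized $\psi=\Pi_c\psi$ and $s\le T/\kappa$,
\begin{equation}\label{compare}
\|e^{-i\tilde Ks}\psi\|\le\|e^{-iK_ds}\psi\|+C_T\lambda .
\end{equation}
The constant $C_T$ does not depend on the transmon state.

In block $k$ of Eq.~(\ref{Kd}), an empty cavity evolves into a coherent state. Its squared norm is $e^{-\bar n_k(s)}$, where
\begin{equation}
\bar n_k(s)=\Gamma_k\int_0^s\big|1-e^{-i\nu_ks'-\kappa s'/2}\big|^2ds'\ge\Gamma_k\Big(s-\frac4\kappa\Big).
\end{equation}
Since also $\bar n_k\ge0$, we have $e^{-\bar n_k(s)}\le e^{4-\Gamma_*s}$ for every $k\ge1$. If $\psi=\Pi_c\cP\psi$, its amplitude in the block $k=0$ is $O(\lambda)$. Therefore
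\begin{equation}
m(s)\le e^2e^{-\Gamma_*s/2}+C'_T\lambda .
\end{equation}

We now apply Eq.~(\ref{reduction}) at $t_0=T/\kappa$, with a rate between $\Gamma$ and $\Gamma_*$. Choosing first $T$ large and then $\lambda$ small gives $\|e^{-i\tilde Kt_0}\cP\|\le e^{-\Gamma t_0/2}$. This is an operator bound on an invariant subspace, so it can be iterated. Because the evolution is a contraction,
\begin{equation}\label{semigroup}
\|e^{-i\tilde Kt}\cP\|\le e^{\Gamma t_0/2}e^{-\Gamma t/2}\qquad(t\ge0).
\end{equation}
Together with Eq.~(\ref{exact}), this proves Eq.~(\ref{main}) at $\xi=0$. The corrections to the dispersive model thus affect the exponent but leave no additive error.

\subsection{Counting without the pump}\label{sec-nopump}

At $\xi\ne0$, the state $|v\rangle$ is no longer dark, and we construct an approximate replacement. Write $K=-H_0+K_1+K_2$, with
\begin{align}
H_0&=\Omega b^\dagger b+\tfrac\eta2b^{\dagger2}b^2,\\
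K_1&=g(a^\dagger b+ab^\dagger)-\eta\beta(b^{\dagger2}b+b^\dagger b^2).
\end{align}
On any fixed finite set of displaced number states, $K_1=O(\lambda)$ and $K_2=O(\lambda^2)$. Taking $H_0^{-1}$ to be zero on the kernel of $H_0$, we define
\begin{equation}
u(t)=v+H_0^{-1}r+H_0^{-1}K_1H_0^{-1}r .
\end{equation}
The only vector that this inverse discards is $O(\xi\lambda^4)$. Direct substitution shows that $Ku$ and $K^\dagger u$ are $O(\xi\lambda^4)$, while $u-v=O(\xi\lambda^2)$. Since $u$ is a polynomial in the monotonic function $\beta(t)$, also $\int\|\dot u\|dt=O(\xi\lambda^2)$. Hence
\begin{multline}
\int_0^t\big(\|Ku\|+\|K^\dagger u\|+\|\dot u\|\big)ds\le h,\\
h=C|\xi|\lambda^2(1+\kappa t).
\end{multline}

For the ground state, write $\psi=u+w$ with $w(0)=0$. Then $\dot w=-iKw+f$, where $f=-iKu-\dot u$. Contractivity gives $\|w(t)\|\le\int_0^t\|f\|ds$. Integrating
\begin{equation}
\frac d{dt}\|w\|^2\le-\kappa\|aw\|^2+2\|w\|\|f\|
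\end{equation}
then gives $\kappa\int\|aw\|^2ds\le h^2$. Since $\|au\|=O(\xi\lambda^2)$, the probability of a false count is
\begin{equation}
1-P_0^0=\kappa\int_0^t\|a\psi\|^2ds=O(h^2).
\end{equation}

For the excited state, $\langle u|\psi\rangle$ is initially zero, and its derivative is bounded by $\|\dot u\|+\|K^\dagger u\|$. Thus $\langle v|\psi\rangle=O(h)$. After the ramp, the rest of the state obeys
\begin{equation}
i\,\partial_t\cP\psi=\tilde K\cP\psi+\langle v|\psi\rangle\,r .
\end{equation}
Equation~(\ref{semigroup}) and $\|r\|/\Gamma=O(1)$ give $\|\cP\psi\|\le Ce^{-\Gamma(t-t_r)/2}+O(h)$. Inserting both errors into Eq.~(\ref{onecount}) completes the proof of Eq.~(\ref{main}).

\section{Realistic coupling}\label{sec-real}

The constants in Eq.~(\ref{main}) are not explicit, so that bound does not by itself cover a given device. Here we treat the device of Ref.~\cite{Nesterov2020}, where $\lambda\approx0.2$, without expanding in $\lambda$. Section~\ref{sec-real-result} states the result, and Secs.~\ref{sec-weight} and~\ref{sec-rate} derive it. All numbers are evaluations of closed-form expressions.

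\subsection{Parameters and overlap}\label{sec-real-result}

The device has $\omega_c/2\pi=5$ GHz, $\omega_q/2\pi=4.5$ GHz, $\eta/2\pi=250$ MHz, and $g/2\pi=100$ MHz, so that $6\chi/2\pi=40$ MHz. We use the drives (\ref{drives}) with
\begin{equation}
\omega_d/2\pi=5.005\text{ GHz},\qquad\beta=0.7 .
\end{equation}
The pump amplitude is then $\zeta/2\pi=122.5$ MHz. We prove below that, for any ramp and any $0<\kappa\le6\chi$,
\begin{equation}\label{explicit}
1-D\le15\exp\big[-\tfrac38\kappa(t-t_r)\big].
\end{equation}
The exponent is about ten times the Purcell rate. For $\kappa=6\chi$ and $t_r=10$ ns, Eq.~(\ref{explicit}) gives
\begin{equation}
1-D<\begin{cases}10^{-2},&t=88\text{ ns}\approx1.2\,t_\pi,\\
3\times10^{-5},&t=150\text{ ns}=2t_\pi,\\
3\times10^{-8},&t=225\text{ ns}=3t_\pi .\end{cases}
\end{equation}
The Purcell lifetime at this linewidth is only about 110 ns.

The ground-state cavity holds $\alpha^2\approx12.5$ photons. At $\kappa=6\chi$, the dispersive estimate for the excited state is 19 photons. Both numbers lie between the nominal occupations of 10 and 20 used in Ref.~\cite{Nesterov2020}. At smaller $\kappa$, the excited state builds up a larger field, and it is natural to stop the drive at the first count.

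\subsection{Weighted norm}\label{sec-weight}

The loss $\kappa a^\dagger a$ vanishes on an empty cavity and so gives no decay rate directly. We use a weighted norm in which the decay becomes visible, following the ideas of exponential conjugation~\cite{Combes1973} and hypocoercivity~\cite{Villani2009}.

Our parameters satisfy $\Omega/\eta+2\beta^2=3$. With $n=b^\dagger b$, the generator after the ramp is
\begin{gather}
K=(\delta-i\kappa/2)a^\dagger a+g(a^\dagger b+ab^\dagger)-\eta\cH,\\
\cH=3n+\tfrac12n(n-1)+\beta(nb+b^\dagger n).
\end{gather}
Let $x=b+b^\dagger$, and let $\Pi=1-Q$ project on $n=0$. In Appendix~\ref{app-matrix}, we construct a real antisymmetric matrix $\Lambda$ in the number basis of $b$ such that
\begin{equation}\label{Ndef}
\cN\equiv-x-[\cH,\Lambda]\ge0.47\,Q-0.042\,\Pi .
\end{equation}
The commutator removes the rapidly oscillating part of $x$. What remains expresses the displacement of every excited level relative to the ground state. The same appendix gives
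\begin{equation}\label{norms}
\begin{gathered}
\|\Lambda\|\le0.9,\qquad\|\cN-1.23\|\le1.3,\\
\|[\Lambda,b]-0.175\|\le0.41,\\
\|\Pi[\Lambda,b]Q\|\le0.111 .
\end{gathered}
\end{equation}

We choose the positive weight
\begin{equation}
S=e^{iy(a-a^\dagger)}e^{A},\qquad A=i\theta\Lambda,
\end{equation}
with $y=0.3\,\kappa/(6\chi)$ and $\theta=gy/\eta$. Then $y\le0.3$, $\theta\le0.12$, $\|A\|\le0.108$, and $2gy=1.5\kappa$. Conjugation by the first factor replaces $a$ by $a+iy$ and $a^\dagger$ by $a^\dagger+iy$. This factor is unbounded, but the conjugation is justified by analytic continuation from imaginary $y$, where it is unitary. The terms that it adds to $K$ are linear in the mode operators and have relative bound zero.

For $\phi=S\psi$, we have $d\|\phi\|^2/dt=-\langle\phi|\cD|\phi\rangle$, where $\cD=i(K_S-K_S^\dagger)$ and $K_S=SKS^{-1}$. Write $\ad=[A,\cdot\,]$ and $\mathsf s=\sinh(\ad)/\ad$. Using $\ad\,\cH=i\theta(\cN+x)$, we find
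\begin{equation}
\cD=\kappa(a^\dagger a-y^2)-2y(a^\dagger G+G^\dagger a)+2gy\,\cN',
\end{equation}
where
\begin{align}
G&=\delta+(g^2/\eta)\,\mathsf s[\Lambda,b],\\
\cN'&=\mathsf s\cN-(\cosh\ad-\mathsf s)x .
\end{align}
We complete the square with $F=2yG/\kappa=0.6\,\mathsf s[\Lambda,b]-0.075$ and obtain the exact identity
\begin{equation}\label{square}
\cD/\kappa=(a-F)^\dagger(a-F)-F^\dagger F-y^2+1.5\,\cN' .
\end{equation}

\subsection{Decay rate}\label{sec-rate}

Since $\|\ad\|\le0.216$, the power series give, for any constant $c$,
\begin{align}
\|(\mathsf s-1)X\|&\le0.0078\,\|X-c\|,\\
\|(\cosh\ad-\mathsf s)X\|&\le0.073\,\|\ad X-c\| .
\end{align}
Because $[\Lambda,x]=[\Lambda,b]+\hc$, Eq.~(\ref{norms}) implies
\begin{multline}
\|\cN'-\cN\|\le0.0078\times1.3\\+0.073\times0.12\times0.82<0.018 .
\end{multline}
It also implies $\|F\|\le0.28$ and $\|\Pi FQ\|\le0.07$. The element $F_{00}=\langle0|F|0\rangle$ is real, and $|F_{00}|\le0.14$ because $0\le[\Lambda,b]_{00}\le0.35$.

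Let $|e\rangle$ be the state with $n=0$ and the displaced cavity in the coherent state of amplitude $F_{00}$. Projecting $(a-F)\phi$ with $\Pi$ gives
\begin{multline}
\|(a-F)\phi\|^2\ge\tfrac34\|(a-F_{00})\Pi\phi\|^2-3\|\Pi FQ\phi\|^2\\
\ge\tfrac34\big(\|\Pi\phi\|^2-|\langle e|\phi\rangle|^2\big)-0.015\|Q\phi\|^2 .
\end{multline}
Substituting these estimates and Eq.~(\ref{Ndef}) into Eq.~(\ref{square}), we find
\begin{align}
\cD/\kappa&\ge0.687\,\Pi+0.690\,Q-0.196-0.75|e\rangle\langle e|\nonumber\\
&\ge0.49-0.75|e\rangle\langle e| .\label{Dbound}
\end{align}

The exact dark state controls the last term. Since $\psi$ is orthogonal to $v$, the vector $\phi$ is orthogonal to
\begin{equation}
S^{-1}|v\rangle=e^{y^2}|iy\rangle\otimes e^{-A}|0\rangle .
\end{equation}
Odd powers of $\Lambda$ have zero diagonal, so $\langle0|e^{-A}|0\rangle\ge1$ and $\langle0|e^{-2A}|0\rangle\le\cosh0.216$. The squared overlap of $|e\rangle$ with the normalized vector $S^{-1}|v\rangle$ is therefore at least
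\begin{equation}
e^{-y^2-F_{00}^2}/\cosh0.216>0.875 .
\end{equation}
It follows that $|\langle e|\phi\rangle|^2\le0.125\|\phi\|^2$, and Eq.~(\ref{Dbound}) gives $\langle\phi|\cD|\phi\rangle\ge\tfrac38\kappa\|\phi\|^2$.

To remove the weight, we note that $\|S^{\pm1}\Pi_c\|\le e^{y^2+\|A\|}\le e^{0.198}$. Hence $m(s)\le e^{0.396}e^{-3\kappa s/16}$. Equation~(\ref{reduction}) applies with $\mu=0$ and $\rho=8/5$, and $(e^{0.396}\rho^2)^2<15$. The state at the end of any ramp lies in the range of $\cP$ and has norm at most one. This proves Eq.~(\ref{explicit}).

\section{Conclusions}\label{sec-concl}

We have shown that Purcell decay does not limit the overlap of counting distributions in the standard transmon-cavity model. With a local oscillator and a two-photon pump, the ground state is exactly dark, and the overlap decays exponentially with no floor. For the device of Ref.~\cite{Nesterov2020}, our bound reaches $1\%$ in about $t_\pi$ and $3\times10^{-5}$ in $2t_\pi$. At weak coupling, a fractional pump error $\xi$ costs only $O(\xi^2\lambda^4)$, up to logarithms, and omitting the pump still improves the error from second to fourth order in $\lambda$.

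These results assume the rotating-wave Duffing model, a qubit below the cavity frequency, and an ideal counter whose band covers both the probe and the qubit transition. The ground state can be restored exactly by lowering $\beta(t)$ to zero, but the excited state is not preserved. If the counter has efficiency $p<1$, the ground state remains exactly dark, but a Purcell photon can be missed. A rate-equation estimate, which we have not proved, then gives a floor of about $(1-p)\Gamma_P/(p\Gamma_1+\Gamma_P)$. Intrinsic relaxation and detector dark counts would add errors of their own. In practice, the protocol therefore calls for an efficient broadband counter, which takes over the role of a Purcell filter during the measurement.

\appendix

\section{Dispersive transformation}\label{app-sw}

Here we prove Eq.~(\ref{compare}) by a Schrieffer-Wolff argument~\cite{Schrieffer1966} with remainders that are uniform in the transmon level. We use the number basis of the undisplaced operator $\hb$. Up to a real constant and a bounded term of order $\lambda^3$,
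\begin{equation}
\tilde K=-\hat H_0+V_1+V_2+V_2'+K_c,
\end{equation}
where
\begin{align}
\hat H_0&=\Omega\hb^\dagger\hb+\tfrac\eta2\hb^{\dagger2}\hb^2,\\
V_1&=g(a^\dagger+\alpha)\hb+\hc,\\
V_2&=\tfrac12(1-\xi)\eta\beta^2(\hb^2+\hb^{\dagger2}),\\
V_2'&=\tfrac1{\sqrt2}\,\xi\eta\beta^2\,\Pi_c(|0\rangle\langle2|+|2\rangle\langle0|),\\
K_c&=(\delta-i\kappa/2)a^\dagger a-g\beta(a+a^\dagger).
\end{align}

We first remove $V_2$. Let $Z$ be the anti-Hermitian solution of $[Z,\hat H_0]=V_2$ with nonzero elements only between $k$ and $k\pm2$. These elements are proportional to $\lambda^2\sqrt{(k+1)(k+2)}/(J_k+J_{k+1})$. The difference of neighboring values of $1/(J_k+J_{k+1})$ is $O(k^{-2})$, so $Z$, $[Z,\hb]$, and $[Z,\hb^2]$ are bounded operators of order $\lambda^2$. We have
\begin{equation}
e^Z(V_2-\hat H_0)e^{-Z}=-\hat H_0+\int_0^1s\,e^{sZ}[Z,V_2]e^{-sZ}ds .
\end{equation}
Therefore $K'=e^Z\tilde Ke^{-Z}$ equals $-\hat H_0+V_1+V_2'+K_c$ up to a remainder bounded by $C\lambda^3(1+a^\dagger a)^{1/2}$.

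Next, with $J=\Omega+\eta\hb^\dagger\hb$, define
\begin{equation}
W_1=g\big[(a+\alpha)\hb^\dagger J^{-1}-(a^\dagger+\alpha)J^{-1}\hb\big],
\end{equation}
which satisfies $[\hat H_0,W_1]=V_1$. The part of $V_1W_1$ that is diagonal in $k$ is
\begin{equation}
V_d=\sum_k|k\rangle\langle k|\,g^2\Big[\sigma_k(a^\dagger+\alpha)(a+\alpha)-\frac k{J_{k-1}}\Big].
\end{equation}
Since $g\beta=g^2\sigma_0\alpha$, the operator $-\hat H_0+K_c+V_d$ is $K_d$ of Eq.~(\ref{Kd}). Let $W_2$ be the off-diagonal solution of $[\hat H_0,W_2]=V_1W_1-V_d+V_2'$, and set $W=1+W_1+W_2$. Apart from the remainders above,
\begin{multline}
K'W-WK_d=V_1W_2+V_2'(W_1+W_2)\\
+[K_c,W_1+W_2]-(W_1+W_2)V_d .
\end{multline}
The operators $V_1$, $W_1$, $W_2$, and $V_d$ are banded in $k$. Their elements are of order $\lambda k^{1/2}$, $\lambda k^{-1/2}$, $\lambda^2k^{-1}$, and $\lambda^2$, respectively, and grow at most quadratically in $a$ and $a^\dagger$. Consequently,
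\begin{equation}
\|(K'W-WK_d)\varphi\|\le C\lambda^3\|(1+a^\dagger a)^2\varphi\|
\end{equation}
for every $\varphi$.

For $\psi=\Pi_c\psi$, each block of $\varphi(s)=e^{-iK_ds}\psi$ is a coherent state with amplitude at most $4\alpha|x_k|/\kappa$. This amplitude is bounded uniformly in $k$ and $\lambda$. Since $K'$ generates contractions, Duhamel's formula gives
\begin{equation}
\|e^{-iK's}W\psi-W\varphi(s)\|\le C\lambda^3s .
\end{equation}
On these states, $W-1=O(\lambda)$ and $e^Z-1=O(\lambda^2)$. For $s\le T/\kappa=O(\lambda^{-2})$, we obtain Eq.~(\ref{compare}).

\section{Matrix elements}\label{app-matrix}

Here we prove Eqs.~(\ref{Ndef}) and (\ref{norms}) at $\beta=0.7$. Write $p_k=(k+3)(k+4)(k+5)$, and take
\begin{equation}
\Lambda=L_nb+M_nb^2-\hc,
\end{equation}
with
\begin{gather}
L_k=\frac1{k+3}+\beta^2f_k,\qquad f_k=\frac{2(k^2+8k+3)}{(k+3)p_k},\\
M_k=-\frac\beta{(k+4)(k+5)} .
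\end{gather}
The elements of $x+[\cH,\Lambda]$ next to the diagonal are $\sqrt{k+1}$ times
\begin{equation*}
1-(k+3)L_k+\beta\big[k(k-1)M_{k-1}-(k+1)(k+2)M_k\big],
\end{equation*}
which vanishes by the choice of $f_k$. With $T_k=k(k+1)f_k$, the remaining elements of the symmetric matrix $\cN$ are $\cN_{00}=0$ and
\begin{align}
\cN_{kk}&=2\beta\Big[1-\frac6{(k+2)(k+3)}+\beta^2(T_k-T_{k-1})\Big],\\
\cN_{k,k+2}&=\beta\sqrt{(k+1)(k+2)}\nonumber\\
&\quad\times\Big\{\frac{k-1}{p_k}+\beta^2\big[(k+1)f_k-kf_{k+1}\big]\Big\},\\
\cN_{k,k+3}&=-4\beta^2(k+3)\frac{\sqrt{(k+1)(k+2)(k+3)}}{p_{k+1}} .
\end{align}
Table~\ref{tab} lists them for $k\le14$.

\begin{table}[t]
\caption{Elements of $\cN$. The margin is the diagonal element minus the absolute values of all other elements in the row, rounded down.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{rcccc}
$k$&$\cN_{kk}$&$\cN_{k,k+2}$&$-\cN_{k,k+3}$&Margin\\\hline
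0&0&$-0.0003$&0.120&\\
1&0.769&0.047&0.183&0.53\\
2&1.092&0.083&0.226&0.78\\
3&1.234&0.105&0.256&0.70\\
4&1.303&0.117&0.276&0.64\\
5&1.339&0.123&0.290&0.59\\
6&1.360&0.125&0.300&0.56\\
7&1.373&0.125&0.306&0.54\\
8&1.381&0.124&0.311&0.53\\
9&1.386&0.121&0.313&0.52\\
10&1.389&0.118&0.314&0.52\\
11&1.392&0.115&0.314&0.53\\
12&1.394&0.112&0.314&0.53\\
13&1.395&0.109&0.313&0.54\\
14&1.396&0.105&0.311&0.55
\end{tabular}
\end{ruledtabular}
\end{table}

For larger $k$, we use three properties of $f_k$. First, $f_k\le2/[(k+3)(k+4)]$. Second, $f_k$ decreases for $k\ge9$, because $(k^2+8k+3)/(k+3)^2$ does. Third, $T_k$ increases, since it is the product of increasing nonnegative factors,
\begin{equation}
T_k=2\,\frac k{k+3}\,\frac{k+1}{k+3}\Big[1-\frac{k+17}{(k+4)(k+5)}\Big].
\end{equation}
For $k\ge13$, these properties give $0\le(k+1)f_k-kf_{k+1}\le(3k+2)f_k/(k+2)$, and hence
\begin{multline}
|\cN_{k,k+2}|\le\frac{\beta(k+2)(k-1)}{p_k}\\+\frac{2\beta^3(3k+2)}{(k+3)(k+4)}<0.13 .
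\end{multline}
For all $k$,
\begin{equation}
|\cN_{k,k+3}|\le4\beta^2\frac{(k+2)^{3/2}}{(k+6)^2}<0.32,
\end{equation}
where the middle expression is largest at $k=10$. For $k\ge15$, the inequality $0\le T_k-T_{k-1}\le2kf_k$ gives $1.372\le\cN_{kk}\le1.53$. Every row with $k\ge1$ therefore has a margin of at least $0.47$.

In the quadratic form of $\cN$, we bound each off-diagonal term using $2|c_jc_k|\le|c_j|^2+|c_k|^2$. The one exception is the $(0,3)$ element, for which we use
\begin{equation}
2|\cN_{03}c_0c_3|\le0.0413|c_0|^2+0.35|c_3|^2 .
\end{equation}
Row 3 keeps a margin of $0.70+0.12-0.35=0.47$, and row 0 contributes at least $-0.042|c_0|^2$. This proves Eq.~(\ref{Ndef}). The same row sums give $\cN\le2.5$, and therefore $\|\cN-1.23\|\le1.3$.

Finally, the nonzero elements of $[\Lambda,b]$ are
\begin{align}
[\Lambda,b]_{kk}&=(k+1)L_k-kL_{k-1},\\
[\Lambda,b]_{k,k+2}&=(L_k-L_{k+1})\sqrt{(k+1)(k+2)},\\
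[\Lambda,b]_{k,k+3}&=-2\beta\frac{\sqrt{(k+1)(k+2)(k+3)}}{p_{k+1}},\\
[\Lambda,b]_{k+1,k}&=-6\beta\sqrt{k+1}/p_k .
\end{align}
The diagonal lies in $[0,0.35]$; its lower bound follows from the growth of $T_k$ and the bound on $f_{k-1}$. The absolute values of the other three sequences are at most $0.13$, $0.033$, and $0.07$, with maxima at $k=1$, $1$, and $0$. The two bands of $\Lambda$ are bounded by $0.389$ and $0.058$, with maxima at $k=1$ and $2$. These bounds follow by direct evaluation for $k\le12$ and from the three properties of $f_k$ for larger $k$.

The norm of a single band is its largest absolute element, so $\|\Lambda\|\le0.9$ and $\|[\Lambda,b]-0.175\|\le0.41$. The off-diagonal elements in row 0 of $[\Lambda,b]$ are $0.1063$ and $-0.0286$, which gives $\|\Pi[\Lambda,b]Q\|\le0.111$. This completes the proof of Eq.~(\ref{norms}).

\begin{thebibliography}{99}
\bibitem{Blais2004} A. Blais, R.-S. Huang, A. Wallraff, S. M. Girvin, and R. J. Schoelkopf, Phys. Rev. A \textbf{69}, 062320 (2004).
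\bibitem{Walter2017} T. Walter \emph{et al.}, Phys. Rev. Applied \textbf{7}, 054020 (2017).
\bibitem{Spring2026} P. A. Spring, A. L. Hesse, S. Wang, S. Tamate, and Y. Nakamura, arXiv:2608.25484.
\bibitem{Govia2014} L. C. G. Govia \emph{et al.}, Phys. Rev. A \textbf{90}, 062307 (2014).
\bibitem{Opremcak2021} A. Opremcak \emph{et al.}, Phys. Rev. X \textbf{11}, 011027 (2021).
\bibitem{Sete2015} E. A. Sete, J. M. Martinis, and A. N. Korotkov, Phys. Rev. A \textbf{92}, 012325 (2015).
\bibitem{Nesterov2020} K. N. Nesterov, I. V. Pechenezhskiy, and M. G. Vavilov, Counting statistics of microwave photons in circuit QED, arXiv:1911.05933.
\bibitem{Reed2010} M. D. Reed \emph{et al.}, Appl. Phys. Lett. \textbf{96}, 203110 (2010).
\bibitem{Chapple2025} A. A. Chapple, O. Benhayoune-Khadraoui, S. Richer, and A. Blais, arXiv:2501.09010.
\bibitem{Chien2026} W.-C. Chien \emph{et al.}, arXiv:2608.29811.
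\bibitem{delSer2026} N. del Ser, Y. Chen, J. Steiner, and G. Refael, arXiv:2608.23681.
\bibitem{Kennedy1973} R. S. Kennedy, MIT Res. Lab. Electron. Quart. Prog. Rep. \textbf{108}, 219 (1973).
\bibitem{Englert2010} B. G. U. Englert, G. Mangano, M. Mariantoni, R. Gross, J. Siewert, and E. Solano, arXiv:0904.1769.
\bibitem{Ikonen2019} J. Ikonen \emph{et al.}, Phys. Rev. Lett. \textbf{122}, 080503 (2019).
\bibitem{Porrati2021} M. Porrati and S. Putterman, arXiv:2112.09272.
\bibitem{Sokolov2020} A. M. Sokolov and E. V. Stolyarov, Phys. Rev. A \textbf{101}, 042306 (2020).
\bibitem{Lledo2023} C. Lled\'o \emph{et al.}, Nat. Commun. \textbf{14}, 6313 (2023).
\bibitem{Cochrane1999} P. T. Cochrane, G. J. Milburn, and W. J. Munro, Phys. Rev. A \textbf{59}, 2631 (1999).
\bibitem{Puri2017} S. Puri, S. Boutin, and A. Blais, npj Quantum Inf. \textbf{3}, 18 (2017).
\bibitem{Koch2007} J. Koch \emph{et al.}, Phys. Rev. A \textbf{76}, 042319 (2007).
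\bibitem{Zoller1987} P. Zoller, M. Marte, and D. F. Walls, Phys. Rev. A \textbf{35}, 198 (1987).
\bibitem{Fuchs1999} C. A. Fuchs and J. van de Graaf, IEEE Trans. Inf. Theory \textbf{45}, 1216 (1999).
\bibitem{Combes1973} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251 (1973).
\bibitem{Villani2009} C. Villani, \emph{Hypocoercivity}, Mem. Am. Math. Soc. \textbf{202}, No. 950 (2009).
\bibitem{Schrieffer1966} J. R. Schrieffer and P. A. Wolff, Phys. Rev. \textbf{149}, 491 (1966).
\end{thebibliography}

\end{document}
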